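\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claimm}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ur}{\mathbf{U}}
\newcommand{\past}{\mathrm{past}}

\title{A Urysohn space with two spheres can be divisible.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Sauer, countable Urysohn spaces with finitely many distances are indivisible. We show that this fails for Urysohn spaces with finitely many spheres up to isometry, even with two. This comes from an exact indivisibility criterion for a family of infinite distance sets modelled on $\{1,\ldots,m\}$. The criterion solves the indivisibility problem whenever at most one distance exceeds twice the infimum of the positive distances, and answers a question of Delhomm\'e, Laflamme, Pouzet and Sauer.
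\end{abstract}

\maketitle

\section{Introduction.}

This article is concerned with the indivisibility problem for countable Urysohn spaces with infinitely many distances. Call \emph{spectrum} a countable set $V \subset [0,+\infty[$ that contains $0$ and such that $V^+ = V \smallsetminus \{0\}$ is not empty. The \emph{Urysohn space} $\Ur_V$, when it exists, is the countable metric space with distances in $V$ which contains a copy of each finite metric space with distances in $V$, and in which each isometry between finite subspaces extends to an isometry of the whole space onto itself. A metric space is \emph{indivisible} if in each of its finite partitions, some part contains an isometric copy of the space. Otherwise, it is \emph{divisible}. For which $V$ is $\Ur_V$ indivisible?

The problem arose from the correspondence between Ramsey theory and the dynamics of isometry groups \cite{KPT}. Its first systematic study produced the following:

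\begin{thm*}[Delhomm\'e-Laflamme-Pouzet-Sauer \cite{DLPS}]
If $V^+ \subset [\varepsilon, 2\varepsilon]$ for some $\varepsilon>0$, then $\Ur_V$ is indivisible. If $V$ is unbounded, or dense in $[0,\varepsilon]$ for some $\varepsilon>0$, then $\Ur_V$ is divisible.
\end{thm*}

The spectra $\{0,\ldots,m\}$ were treated by Nguyen Van Th\'e and Sauer in \cite{NS}. By the reduction of \cite{LN}, this gave the oscillation stability of the Urysohn sphere. The finite case was then completed:

\begin{thm*}[Sauer \cite{S2}]
If $V$ is finite and $\Ur_V$ exists, then $\Ur_V$ is indivisible.
\end{thm*}

This theorem is still reported as the best available one in \cite{L}. For infinite spectra, the natural invariant to look at is the family of spheres. The sphere of radius $r \in V^+$ in $\Ur_V$ is isometric to $\Ur_{V \cap [0,2r]}$. The indivisible spaces of the first theorem above have a single sphere up to isometry, the divisible ones have infinitely many, and the proofs for finite spectra run by induction on the radius. Two questions come out of this. The first is whether Sauer's theorem holds for all the spaces $\Ur_V$ that have finitely many spheres up to isometry. The second is asked in \cite[Section 1.4]{DLPS}: if $\Ur_V$ is indivisible, must $V \cap [0, \frac{1}{2}\sup V]$ be dually well-founded, that is, contain no strictly increasing sequence?

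We answer both in the negative by solving the indivisibility problem for the spectra described next. A triple of positive reals is \emph{metric} when each entry is at most the sum of the other two.

\begin{defn}
\label{defn:graded}
Let $m \geqslant 3$. A spectrum $V$ is \emph{graded of order $m$} if it is equipped with a nondecreasing surjection $\ell : V^+ \to \{1,\ldots,m\}$, called the \emph{level}, such that:
\begin{enumerate}[(a)]
\item Exactly one element of $V$ has level $m$.
\item If $r,s,t \in V^+$ and $\{\ell(r),\ell(s),\ell(t)\} \neq \{1,m-1,m\}$, then $(r,s,t)$ is metric if and only if $(\ell(r),\ell(s),\ell(t))$ is.
\end{enumerate}
We write $V_j = \ell^{-1}(j)$, $A = V_1$, $B = V_{m-1}$ and $V_m = \{M\}$.
\end{defn}

Thus the triangles of $V$ are those of $\{1,\ldots,m\}$, except that a triple $(a,b,M)$ with $a \in A$ and $b \in B$ may or may not be metric. For these spectra, existence and indivisibility differ by an exchange of quantifiers:

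\begin{thm}
\label{thm:main}
Let $V$ be graded of order $m$.
\begin{enumerate}[(i)]
\item The space $\Ur_V$ exists if and only if
\begin{equation}
\label{eq:AE}
\forall a \in A \ \ \exists b \in B \ \ \ a+b \geqslant M.
\end{equation}
It then has exactly $\lceil m/2 \rceil$ spheres of positive radius up to isometry.
\item Assume \eqref{eq:AE}. The space $\Ur_V$ is indivisible if and only if
\begin{equation}
\label{eq:EA}
\exists b \in B \ \ \forall a \in A \ \ \ a+b \geqslant M.
\end{equation}
\item If \eqref{eq:AE} holds and \eqref{eq:EA} fails, there is $\chi : \Ur_V \to \N$ taking all but finitely many values on each isometric copy of $\Ur_V$ in $\Ur_V$.
\end{enumerate}
\end{thm}

In case (iii), reducing $\chi$ modulo $n$ gives a partition into $n$ parts that all meet every copy. So not even the big Ramsey degree of a point is finite. Theorem \ref{thm:main} completely solves the first case beyond the intervals $[\varepsilon,2\varepsilon]$:

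\begin{thm}
\label{thm:long}
Assume that $\Ur_V$ exists, that $\varepsilon = \inf V^+$ is positive, and that exactly one element $M$ of $V$ exceeds $2\varepsilon$. Then $\Ur_V$ is divisible if and only if $M-\varepsilon$ is the supremum of $V \smallsetminus \{M\}$ and does not belong to $V$.
\end{thm}

It also provides the announced examples:

\begin{thm}
\label{thm:examples}
\begin{enumerate}[(i)]
\item Let $V = \{0,3\} \cup (\Q \cap [1,2])$ and $W = \{0,3\} \cup (\Q \,\cap\, ]1,2[)$. Both $\Ur_V$ and $\Ur_W$ exist and have two spheres up to isometry. The first is indivisible and the second is divisible.
\item Let $m \geqslant 3$, $n \geqslant 4$ and
\[ V = \left(\{0,\ldots,m\} \smallsetminus \{1,m-1\}\right) \cup \{ 1+1/k,\ m-1-1/k : k \geqslant n\}. \]
Then $\Ur_V$ exists and is divisible, while $\Ur_{V \cup \{m-1\}}$ exists and is indivisible. Both have $\lceil m/2 \rceil$ spheres up to isometry.
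\end{enumerate}
\end{thm}

The spectrum $W$ answers the first question, and the spectrum $V$ of (i) answers the second. Part (ii) with $m=3$ shows that dual well-foundedness is not sufficient either, even when there are only two spheres. Note also that in (i), we have $W \subset V$, while the map that fixes $0$ and $3$ and acts as $x \mapsto x/2+3/4$ on $[1,2]$ sends $V$ into $W$ and preserves the order, the metric triples and the non-metric triples. Indivisibility of $\Ur_V$ therefore cannot be characterized by excluding from $V$ a list of such patterns, whether finite or infinite. We do not obtain a characterization for arbitrary spectra, and that problem remains open.

The positive half of Theorem \ref{thm:main} is proved with a game in which the players fix only the levels of the distances, the exact values being chosen at the very end. The negative half rests on the following observation: when \eqref{eq:EA} fails, being at distance less than $M$ from a given point is preserved by sufficiently short steps, and hence propagates through a whole copy of $\Ur_V$.

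Section \ref{section:history} situates these arguments among the existing ones. Section \ref{section:notations} introduces the objects we need, states the two main lemmas (Lemma \ref{lem:strategy} and Lemma \ref{lem:exposed}) and derives Theorem \ref{thm:main} from them. The lemmas are proved in sections \ref{section:strategy} and \ref{section:exposed}. Section \ref{section:appendix} deduces Theorems \ref{thm:long} and \ref{thm:examples}.

\section{Partition theory of ultrahomogeneous structures with infinitely many relations.}
\label{section:history}

For an ultrahomogeneous structure with free amalgamation in a finite binary language, indivisibility is equivalent to a chain condition on the orbits of the stabilizers of finite sets, see \cite{EZS1} and \cite{S1}. The orbits of a Urysohn space are isometric to its spheres, and they always form a chain. The divisible spaces of \cite{DLPS} show that an infinite chain is not enough. Theorem \ref{thm:examples} shows that a chain of length two is not enough either.

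The proofs of indivisibility in \cite{NS} and \cite{S2} use the fact that a finite set has only finitely many one-point extensions, so that these can be dealt with one after the other. The later approach through the Carlson-Simpson theorem \cite{H}, \cite{BCH} relies on a finite alphabet. Neither feature is available when $V$ is infinite.

Our positive argument uses three known techniques. Games were applied to vertex partitions by El-Zahar and Sauer \cite{EZS2}. The alternation of quantifiers while the radius decreases by one unit at a time, and the treatment of the neighborhood of a new point from the outside in, are due to \cite{NS}. The final evaluation of the game, where the two colors make independent demands over two disjoint finite sets, is the classical argument for the Rado graph. What we add is the postponement of the exact distances, together with an independence rule that makes the postponement possible. Our negative argument compares the order of the distances with an enumeration of the space, as Sierpi\'nski's coloring does.

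\section{Notations and definitions.}
\label{section:notations}

\subsection{Kat\v{e}tov maps and spheres.}

A positive function $f$ on a metric space $(F,d)$ is \emph{Kat\v{e}tov} if $(f(x),f(y),d(x,y))$ is metric for all distinct $x,y \in F$. A point $z$ \emph{realizes} $f$ if $d(z,x)=f(x)$ for all $x \in F$. We use the following standard facts, see \cite[Section 1]{DLPS} and \cite{N}.

\begin{itemize}
\item The space $\Ur_V$ exists if and only if $V$ satisfies the \emph{four-values condition}: any two triangles with distances in $V$ and a common side can be completed to a four-point metric space with distances in $V$.
\item If $F \subset \Ur_V$ is finite and $F' \supset F$ is a finite metric space with distances in $V$, then the identity of $F$ extends to an isometry of $F'$ into $\Ur_V$. In particular, every Kat\v{e}tov map $F \to V^+$ is realized. We call this the \emph{extension property}. It also holds inside each copy of $\Ur_V$.
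\item The sphere of radius $r \in V^+$ is isometric to $\Ur_{V \cap [0,2r]}$.
\end{itemize}

\subsection{Levels.}

Until the end of section \ref{section:exposed}, $V$ is graded of order $m$, and we put $\ell(0)=0$ and $h = \lceil m/2 \rceil$. Note that $h \leqslant m-1$, and that each element of $V \smallsetminus \{M\}$ is at most some element of $B$. Since $(1,m-1,m)$ is metric, the levels of a metric triple always form a metric triple. Hence $\ell \circ d$ is a metric whenever $d$ is a metric with values in $V$. Conversely, a triple in $V^+$ whose levels form a metric triple is itself metric, unless it consists of some $a \in A$, some $b \in B$ and $M$, with $a+b<M$.

\begin{lemma}
\label{lem:trunc}
Let $\lambda$ be an integer-valued metric, and let $E$ be a set of pairs of points such that $\lambda \leqslant m$ outside $E$. Replacing $\lambda$ by $\min(\lambda,m-1)$ on $E$ gives a metric.
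\end{lemma}

\begin{proof}
Consider a triangle inequality between three distinct points. Its left side has not increased and is now at most $m$. Its right side is either unchanged or at least $(m-1)+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Assume \eqref{eq:AE}, and let $upq$ and $vpq$ be triangles with distances in $V$. Put
\[ j = \min \{ m-1,\ \ell d(u,p)+\ell d(p,v),\ \ell d(u,q)+\ell d(q,v)\}. \]
Then $2 \leqslant j \leqslant m-1$. By Lemma \ref{lem:trunc} applied to the shortest path amalgam, giving level $j$ to the pair $uv$ produces metric levels. Choose $d(u,v) \in V_j$. If $j=m-1$, choose it so large that $a+d(u,v) \geqslant M$ for each of the given distances $a \in A$. The four points then form a metric space.

Conversely, assume the four-values condition and let $a \in A$. Take $s \in V_2$ and $s' \in V_{\max(2,m-2)}$. The triples $(a,a,s)$ and $(s,s',M)$ are metric. So there is a metric space with distances in $V$ in which
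\[ d(u,p)=d(u,q)=a, \quad d(p,q)=s, \quad d(v,p)=M, \quad d(v,q)=s'. \]
If $d(u,v)<M$, we use $a+d(u,v) \geqslant M$. If $d(u,v)=M$, we use $a+s' \geqslant M$. Either way, $a+b \geqslant M$ for some $b \in B$.

Finally, $s \leqslant 2r$ means that $(r,r,s)$ is metric, that is, $\ell(s) \leqslant 2\ell(r)$. So there are exactly $h$ sets of the form $V \cap [0,2r]$ with $r \in V^+$.
\end{proof}

From now on, we assume \eqref{eq:AE} and write $\Ur$ for $\Ur_V$.

\subsection{A game with postponed distances.}
\label{subsection:game}

In this subsection and in section \ref{section:strategy}, we assume \eqref{eq:EA} and fix a partition $\Ur = \Gamma_{\mathrm{I}} \cup \Gamma_{\mathrm{II}}$. For $2 \leqslant j \leqslant m-1$, fix $c_j \in V_j$, taking for $c_{m-1}$ a witness of \eqref{eq:EA}. Call these distances \emph{safe}. The following is immediate.

\begin{lemma}
\label{lem:safe}
A triple in $V^+$ whose levels form a metric triple is metric as soon as one of its entries is safe, or two of its entries have the same level.
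\end{lemma}

\begin{defn}
A \emph{condition} is a triple $(P,Q,\beta)$, where $P$ and $Q$ are disjoint finite subsets of $\Ur$ and $\beta$ assigns to each $x \in P \cup Q$ a nonempty subset $\beta(x)$ of a single level $V_{\sigma(x)}$, so that:
\begin{enumerate}[(C1)]
\item The map $\sigma$ is Kat\v{e}tov on $(P \cup Q, \ell \circ d)$.
\item The triple $(r,s,d(p,q))$ is metric for all $p \in P$, $q \in Q$, $r \in \beta(p)$, $s \in \beta(q)$.
\end{enumerate}
A point $z \in \Ur$ \emph{fits} the condition if $d(z,x) \in \beta(x)$ for all $x \in P \cup Q$. A \emph{selection} on $P$ is a Kat\v{e}tov map $f$ on $(P,d)$ with $f(p) \in \beta(p)$ for all $p$. Selections on $Q$ are defined likewise.
\end{defn}

The set $P$ belongs to player I and the set $Q$ to player II. A \emph{$k$-move} consists in adding finitely many new points, possibly none, to one's own set and extending $\beta$ to them. The result must be a condition, and $\sigma$ must be at least $k$ on the new points.

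\begin{defn}
The game starts from the empty condition. For $k=h,h-1,\ldots,1$ successively, player I makes a $k$-move and then player II makes a $k$-move. Player II wins if, in the final condition, every selection on $P$ is realized by a point of $\Gamma_{\mathrm{II}}$ that fits. Otherwise, player I wins.
\end{defn}

Rule (C2) makes the outcome symmetric:

\begin{lemma}
\label{lem:winner}
At the end of a play, every selection on the loser's set is realized by a point that fits and lies in the winner's part of the partition.
\end{lemma}

\begin{proof}
If II wins, this is the definition. If I wins, some selection $f$ on $P$ is not realized by any fitting point of $\Gamma_{\mathrm{II}}$. Let $g$ be a selection on $Q$. By (C2), $f \cup g$ is Kat\v{e}tov. A point realizing it fits, and so lies in $\Gamma_{\mathrm{I}}$.
\end{proof}

\begin{lemma}
\label{lem:strategy}
If a player has a winning strategy, then his part of the partition contains an isometric copy of $\Ur$.
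\end{lemma}

The game has finite length and perfect information, so one of the players has a winning strategy. Since partitions into two parts suffice to test indivisibility, Lemma \ref{lem:strategy} shows that \eqref{eq:EA} implies the indivisibility of $\Ur$.

\subsection{Exposed points.}

In this subsection and in section \ref{section:exposed}, we assume that \eqref{eq:EA} fails. Equivalently:
\begin{equation}
\label{eq:step}
\forall r \in V \smallsetminus \{M\} \ \ \exists a \in A \ \ \ r+a<M.
\end{equation}
Fix an enumeration $\Ur = \{x_n : n \in \N\}$ without repetition.

\begin{defn}
For $z \in \Ur$, let $N(z)$ be the least $n$ such that $d(z,x_n) \in \{0\} \cup A$, and let $\past(z) = \{x_i : i<N(z)\}$. A point $y \in \past(z)$ is \emph{exposed at $z$} if
\[ \forall w \in \past(z) \ \ \left( d(w,z)=M \rightarrow d(w,y)=M \right). \]
\end{defn}

The past of a point of a copy of $\Ur$ may contain many points outside that copy. The next lemma says that they can nevertheless be controlled.

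\begin{lemma}
\label{lem:exposed}
Let $C \subset \Ur$ be isometric to $\Ur$, let $y \in C$ and $b \in B$, and let $K$ be a finite set of points of $C$ at distance $M$ from $y$. Then there is $z \in C$ such that:
\begin{enumerate}[(i)]
\item $d(z,y)=b$, and $d(z,w)=M$ for all $w \in K$.
\item $K \cup \{y\} \subset \past(z)$.
\item $y$ is exposed at $z$.
\end{enumerate}
\end{lemma}

Here is how Lemma \ref{lem:exposed} gives Theorem \ref{thm:main} (iii). Starting from any $b_0 \in B$ and using \eqref{eq:step} and \eqref{eq:AE} in turn, choose $a_k \in A$ and $b_k \in B$ with
\[ a_k + b_{k-1} < M \leqslant a_k + b_k \qquad (k \geqslant 1). \]
The sequence $(b_k)$ is increasing. Let $\chi(z)$ be the least $k$ for which some $x_i$ with $i \leqslant k$ is exposed at $z$ and satisfies $d(z,x_i) \leqslant b_k$. If there is no such $k$, let $\chi(z)=0$.

Let $C$ be a copy of $\Ur$, let $y = x_{i_0} \in C$, and let $k>i_0$. We show that $\chi$ takes the value $k$ on $C$. For each $i<k$ such that some $w \in C$ satisfies $d(w,y)=M$ and $d(w,x_i)<M$, choose one such point $w_i$. Let $K$ be the set of these points, and apply Lemma \ref{lem:exposed} with $b=b_k$ to get $z$. The point $y$ witnesses that $k$ has the property in the definition of $\chi(z)$.

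If a smaller integer had that property, there would be $i<k$ such that $x_i$ is exposed at $z$ and $d(z,x_i) \leqslant b_{k-1}$. As $(a_k,b_k,M)$ is metric, there is $w \in C$ with $d(w,y)=M$ and $d(w,z)=a_k$. Then $d(w,x_i) \leqslant a_k+b_{k-1}<M$, so $w_i$ is defined. But $w_i \in \past(z)$, $d(w_i,z)=M$ and $d(w_i,x_i)<M$, so $x_i$ is not exposed at $z$. Hence $\chi(z)=k$.

This proves (iii). The parity of $\chi$ then divides $\Ur$, which completes the proof of (ii). $\qed$

\section{Proof of Lemma \ref{lem:strategy}.}
\label{section:strategy}

Call \emph{Builder} the player with a winning strategy, fix such a strategy, and let $\Gamma$ be his part of the partition. A \emph{position of rank $k$} is a partial play that follows the strategy and in which the opponent is about to make his $k$-move. Whichever player Builder is, the following hold.

\begin{itemize}
\item There is a position of rank $h$ in which the opponent's set is empty and $\sigma \geqslant h$.
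\item From a position of rank $k+1 \geqslant 2$, a move of the opponent and Builder's answer lead to a position of rank $k$, and $\sigma \geqslant k$ on the points of the answer.
\item From a position of rank $1$, a move of the opponent, followed by Builder's answer if he is player II, ends the game with a win for Builder.
\end{itemize}

Let $Y = \{y_n : n \in \N\}$ be a copy of $\Ur$ disjoint from $\Ur$. We construct an isometry $e : Y \to \Gamma$ point by point, while running one play for each point that is not yet placed. Subsection \ref{subsection:plans} describes the bookkeeping. Subsection \ref{subsection:descent} advances the plays of the points close to the next point, and subsection \ref{subsection:placing} places that point.

\subsection{Plans.}
\label{subsection:plans}

Suppose that $e(y_i)$ is defined for $i<n$, and put $Z=\{y_i : i \geqslant n\}$. A \emph{plan} consists of a finite set $X \subset \Ur$ containing these $e(y_i)$, a metric $\lambda$ on $X \cup Z$ with values in $\{0,\ldots,m\}$, and for each $z \in Z$ a position $\pi(z)$, of rank $k(z)$, whose points belong to $X$.

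The points $e(y_i)$ are called \emph{real}, and the other points of $X$ \emph{auxiliary}. Builder's points in $\pi(z)$ are required to be auxiliary and are called \emph{active for $z$}. The other auxiliary points are \emph{inactive for $z$}. We require:

\begin{enumerate}[(P1)]
\item The map $e$ is an isometry into $\Gamma$. We have $\lambda = \ell \circ d$ on $X$, and also on $Y$ when each $y_i$, $i<n$, is identified with $e(y_i)$.
\item For $z \in Z$ and $x \in X$, $\lambda(z,x) \geqslant k(z)$. If $x$ is inactive for $z$, then $2 \leqslant \lambda(z,x) \leqslant m-1$.
\item The map $\pi$ takes finitely many values. In $\pi(z)$, we have $\sigma = \lambda(z,\cdot)$, and on the opponent's set $\beta$ agrees with
\[ \beta_z(x) = \begin{cases} V_{\lambda(z,x)} & \textrm{if $x$ is real,} \\ \{c_{\lambda(z,x)}\} & \textrm{if $x$ is inactive for $z$.} \end{cases} \]
\item If $u$ is active for $z$ and $x$ is a real point that does not occur in $\pi(z)$, then $d(u,x)$ is safe or has level $\lambda(z,u)$.
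\item If $u$ is active for both $z$ and $z'$, then $\lambda(z,u)=\lambda(z',u)$.
\end{enumerate}

There is a plan for $n=0$. Let every $\pi(z)$ be the initial position of rank $h$, let $X$ be its set of points, and put $\lambda(z,x)=\sigma(x)$. This defines a metric because $\sigma$ is Kat\v{e}tov and $2\sigma \geqslant m$.

Given a plan and $z \in Z$, the \emph{update for $z$} adds to the opponent's set all the points $x \in X$ that do not occur in $\pi(z)$, with $\beta(x)=\beta_z(x)$.

\begin{claimm}
\label{claim:update}
The update for $z$ is a legal $k(z)$-move.
\end{claimm}

\begin{proof}
The resulting $\sigma$ is $\lambda(z,\cdot)$. It is Kat\v{e}tov, and at least $k(z)$ by (P2). To check (C2), let $u$ be active for $z$, let $x$ be an added point, and let $r \in \beta(u)$ and $s \in \beta_z(x)$. The levels of $(r,s,d(u,x))$ are the sides of a triangle for $\lambda$. If $x$ is auxiliary, then $s$ is safe. If $x$ is real, then by (P4), $d(u,x)$ is safe or has the same level as $r$. Lemma \ref{lem:safe} applies in all cases.
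\end{proof}

\subsection{Lowering the ranks.}
\label{subsection:descent}

Fix a plan and write $y=y_n$.

\begin{claimm}
\label{claim:descent}
There is a plan with the same real points in which $k(z) \leqslant \max(1,\lambda(z,y))$ for all $z \in Z$.
\end{claimm}

\begin{proof}
Let $\mathcal{R}_k$ be the statement that $k(z) \leqslant \max(k,\lambda(z,y))$ for all $z \in Z$. Every plan satisfies $\mathcal{R}_h$. We assume $\mathcal{R}_{k+1}$, with $k \geqslant 1$, and obtain $\mathcal{R}_k$.

Divide $Z$ into finitely many \emph{classes} according to $\pi(z)$ and to the restriction of $\lambda(z,\cdot)$ to $X \cup \{y\}$. The points violating $\mathcal{R}_k$ are those with $k(z)=k+1$ and $\lambda(z,y) \leqslant k$. They form a union of classes. Let $D$ be one of these classes, and let $t$ be the common restriction of the maps $\lambda(z,\cdot)$, $z \in D$, to $X \cup \{y\}$. We will lower the rank on $D$ to $k$, without changing the other positions and without splitting any class. Finitely many repetitions then give $\mathcal{R}_k$.

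The update is the same for all $z \in D$. Let the opponent play it, and let $G$ be the set of points in Builder's answer. We reach a position $\pi'$ of rank $k$ whose set of points is the disjoint union $X \cup G$. Its map $\sigma$ is Kat\v{e}tov on $X \cup G$ for $\lambda = \ell \circ d$. It equals $t$ on $X$, and it is at least $k \geqslant t(y)$ on $G$.

We have to define $\lambda$ between $G$ and $Z$. Put $\delta(z)=0$ for $z \in D$, and
\[ \delta(z) = \max\Big(1, \max_{x \in X \cup \{y\}} |\lambda(z,x)-t(x)|\Big) \qquad (z \in Z \smallsetminus D). \]
The map $\delta$ is $1$-Lipschitz on $(Z,\lambda)$, and
\begin{equation}
\label{eq:delta}
|\lambda(z,x)-t(x)| \leqslant \delta(z) \qquad (z \in Z,\ x \in X \cup \{y\}).
\end{equation}
In particular,
\begin{equation}
\label{eq:y}
\sigma(u)+\delta(z) \geqslant t(y)+\delta(z) \geqslant \lambda(z,y) \qquad (u \in G,\ z \in Z).
\end{equation}
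For $v \in X \cup G$ and $z \in Z$, put
\[ g(v,z) = \min\Big( \sigma(v)+\delta(z),\ \min_{x \in X} \big(\lambda(v,x)+\lambda(x,z)\big) \Big), \]
where the second term is omitted if $X$ is empty. If $v \in X$, then $g(v,z)=\lambda(v,z)$ by \eqref{eq:delta}. If $z \in D$, then $g(v,z)=\sigma(v)$ because $\sigma$ is Kat\v{e}tov.

Let us check that $g$ extends $\lambda$ to a metric on $X \cup G \cup Z$. As a minimum of $1$-Lipschitz maps, $g$ is $1$-Lipschitz in each variable. It remains to prove that
\[ g(v,z)+g(v',z) \geqslant \lambda(v,v') \quad \textrm{and} \quad g(u,z)+g(u,z') \geqslant \lambda(z,z') \]
for $v,v' \in X \cup G$, $u \in G$ and $z,z' \in Z$. When both minima are attained at points of $X$, these follow from the triangle inequalities in $X \cup G$ and in $X \cup Z$. When both are attained by the first term, the first inequality holds because $\sigma$ is Kat\v{e}tov, and the second follows from \eqref{eq:y}. In the mixed cases, \eqref{eq:delta} gives
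\begin{align*}
\sigma(v)+\delta(z)+\lambda(z,x)+\lambda(x,v') &\geqslant \sigma(v)+\sigma(x)+\lambda(x,v') \geqslant \lambda(v,v'), \\
\delta(z)+\sigma(u)+\lambda(u,x)+\lambda(x,z') &\geqslant \delta(z)+t(x)+\lambda(x,z') \geqslant \lambda(z,z').
\end{align*}

For $u \in G$, we now set
\[ \lambda(u,z) = \begin{cases} \sigma(u) & \textrm{if $z \in D$,} \\ \min(g(u,z),m-1) & \textrm{if $z \in Z \smallsetminus D$.} \end{cases} \]
By Lemma \ref{lem:trunc}, $\lambda$ is a metric. Replace $X$ by $X \cup G$, and $\pi(z)$ by $\pi'$ for $z \in D$. The points of $G$ are active for the points of $D$ and inactive for all the others.

Property (P2) is clear on $D$. Let $z \in Z \smallsetminus D$ and $u \in G$. The first term in $g(u,z)$ is at least $\max(k+1,\lambda(z,y))$, hence at least $\max(2,k(z))$ by $\mathcal{R}_{k+1}$. The second term is at least $1+k(z)$. As $m-1 \geqslant h \geqslant \max(2,k(z))$, (P2) holds for $z$. Properties (P1), (P3) and (P5) hold by construction. Property (P4) is unchanged outside $D$, and it is vacuous on $D$ since all the real points occur in $\pi'$. Finally, $\lambda(u,z)$ depends only on $u$ and on the class of $z$, so no class has been split.
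\end{proof}

\subsection{Placing the next point.}
\label{subsection:placing}

Take a plan as in Claim \ref{claim:descent}. Then $k(y)=1$. Let the opponent play the update for $y$, and finish the play according to the strategy. In the final condition, the opponent's set consists of the real points and of the points that are inactive for $y$. Define $f$ on it by
\[ f(e(y_i)) = d(y,y_i), \qquad f(x) = c_{\lambda(y,x)} \ \textrm{ if $x$ is inactive for $y$.} \]
The map $f$ is a selection. Indeed, the triple associated with two real points comes from a triangle of $Y$, and every other triple has metric levels and a safe entry.

By Lemma \ref{lem:winner}, $f$ is realized by a point of $\Gamma$ that fits the final condition. Call it $e(y)$. Then $e$ is still an isometry into $\Gamma$, and $\ell d(e(y),x) = \lambda(y,x)$ for all $x \in X$. Add $e(y)$ to $X$ as a real point, identify it with $y$, and remove $y$ from $Z$. The other positions are kept as they are. The points of Builder's last answer, if any, are not added to $X$.

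\begin{claimm}
The result is a plan.
\end{claimm}

\begin{proof}
Only (P2) and (P4) need to be checked, and only for the new real point. Let $z \in Z \smallsetminus \{y\}$. Claim \ref{claim:descent} gives $\lambda(z,y) \geqslant k(z)$, which is (P2). Let $u$ be active for $z$. If $u$ was inactive for $y$, then $d(u,e(y))$ is safe. If $u$ was active for $y$, then $d(u,e(y))$ has level $\lambda(y,u)$, which equals $\lambda(z,u)$ by (P5). This is (P4).
\end{proof}

The construction therefore goes on for all $n$, and $e(Y)$ is a copy of $\Ur$ contained in $\Gamma$. $\qed$

\section{Proof of Lemma \ref{lem:exposed}.}
\label{section:exposed}

We prepare several candidates for $z$. For each of them, we first place a point that will be its neighbor, which bounds its past in advance. We then walk from $y$ to the candidate with steps that are short enough for that past.

Choose $n$ such that $K \cup \{y\} \subset \{x_i : i<n\}$. Consider the tree made of $n+1$ paths
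\[ y = v_j^0,\ v_j^1, \ldots, v_j^m \qquad (0 \leqslant j \leqslant n) \]
which have only $y$ in common. The candidates are the points $z_j = v_j^{m-1}$. Let $\mu$ be the graph distance of the tree truncated at $m-1$, except that $\mu(z_i,z_j)=m$ for $i \neq j$.

The map $\mu$ is a metric. We only need to see that $\mu(z_i,p)+\mu(p,z_j) \geqslant m$ for every other vertex $p$. This is clear if one of the two terms is at least $m-1$. Otherwise, both terms are graph distances, and their sum is at least $2(m-1) \geqslant m$.

We realize the vertices of the tree in $C$ in several steps, using the extension property. Each distance $d(p,q)$ will have level $\mu(p,q)$, and each vertex will be at distance $M$ from all the points of $K$. A triangle meeting both $K$ and the tree then has two sides equal to $M$, so it is metric. A triangle inside the tree is metric whatever values are chosen in the prescribed levels, with one possible exception: the triangles $z_i z_j p$ in which $p$ is one of the two neighbors $v_i^{m-2}$, $v_i^m$ of $z_i$. Since $m \geqslant 3$, such a point $p$ is different from $y$.

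First, realize the leaves $v_0^m,\ldots,v_n^m$. Choose $n'$ such that they all lie in $\{x_i : i<n'\}$, and put
\[ E = \{ x_i : i<n',\ d(x_i,y)<M \}. \]

Next, for $s=1,\ldots,m-1$ in this order, realize $v_0^s,\ldots,v_n^s$ so that
\begin{equation}
\label{eq:walk}
d(u,v_j^s)<M \qquad (u \in E,\ j \leqslant n).
\end{equation}
This holds for $s=0$. If it holds for $s-1$, then by \eqref{eq:step} and the finiteness of $E$, there is $a \in A$ such that $d(u,v_j^{s-1})+a<M$ for all $u \in E$ and $j \leqslant n$. Give the value $a$ to all the new distances of level $1$. The triangle inequality then ensures \eqref{eq:walk} for $s$. When $s<m-1$, the other new distances are chosen arbitrarily in their levels. When $s=m-1$, use \eqref{eq:AE} to find $b' \in B$ with $a+b' \geqslant M$. Put $d(z_j,y)=b$, give the value $b'$ to all the other new distances of level $m-1$, and choose the rest arbitrarily in their levels. The exceptional triangles have sides $a$, $b'$, $M$, so they are metric, and this last step can also be carried out in $C$.

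The candidates are at mutual distance $M$, and the sum of two elements of $\{0\} \cup A$ is less than $M$. So for each $i<n$, at most one candidate has its distance to $x_i$ in $\{0\} \cup A$. As there are $n+1$ candidates, one of them, say $z=z_j$, satisfies $N(z) \geqslant n$. It has properties (i) and (ii).

Since $d(z,v_j^m) \in A$, we also have $N(z)<n'$. Let $w \in \past(z)$ satisfy $d(w,z)=M$. By \eqref{eq:walk}, $w \notin E$. As $w$ has index less than $n'$, this means that $d(w,y)=M$. Hence $y$ is exposed at $z$. $\qed$

\section{Appendix}
\label{section:appendix}

We check here that the spectra of Theorems \ref{thm:long} and \ref{thm:examples} fall under Theorem \ref{thm:main}.

Suppose that $M>2\varepsilon>0$ and $V = \{0,M\} \cup T$ with $T \subset [\varepsilon,2\varepsilon]$. Put $A = T \cap [0,M/2[$ and $B = T \smallsetminus A$. If $A$ and $B$ are not empty, then $V$ is graded of order $3$, with levels $A$, $B$, $\{M\}$. Indeed, a triple is metric, together with its levels, if it does not contain $M$, or contains $M$ at least twice, or consists of $M$ and two elements of $B$. A triple consisting of $M$ and two elements of $A$ is not metric, and neither is $(1,1,3)$.

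\begin{proof}[Proof of Theorem \ref{thm:long}]
With the notation above, $A$ is not empty and $\inf A=\varepsilon$.

Assume first that $B$ is empty. Then $\sup T \leqslant M/2 < M-\varepsilon$, so we must show that $\Ur_V$ is indivisible. The relation $d<M$ is an equivalence relation with infinitely many classes, all isometric to $\Ur_{\{0\} \cup T}$. By the theorem of \cite{DLPS} quoted in the introduction, each class contains a copy of itself inside one part of a given finite partition. Infinitely many classes use the same part, and the union of the corresponding copies is isometric to $\Ur_V$.

Assume now that $B$ is not empty, so that Theorem \ref{thm:main} applies. Condition \eqref{eq:AE} gives $\sup B \geqslant M-\varepsilon$. Condition \eqref{eq:EA} fails exactly when $b<M-\varepsilon$ for all $b \in B$. Thus $\Ur_V$ is divisible exactly when $\sup B = M-\varepsilon$ and this supremum is not attained.
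\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
The spectra in (i) are graded of order $3$, and $b=3-a$ witnesses \eqref{eq:AE} for both. Condition \eqref{eq:EA} requires $b \geqslant 2$, so it holds for $V$ and fails for $W$.

For (ii), consider more generally nonempty countable sets $A \subset [1,5/4]$ and $B \subset [m-5/4,m-1]$, and the spectrum obtained from $\{0,\ldots,m\}$ by replacing $1$ with $A$ and $m-1$ with $B$. It is graded of order $m$. To see this, let $r,s,t$ have levels $i,j,k$, and compare $t$ with $r+s$.
\begin{itemize}
\item If $k>i+j$, then $t \geqslant i+j+3/4 > r+s$.
\item If $k<i+j$, then $t \leqslant i+j-3/4 < r+s$.
\item If $k=i+j$ and $\{i,j\} \neq \{1,m-1\}$, then $r,s \notin B$ and $t \notin A$, so that $t \leqslant k \leqslant r+s$.
\end{itemize}
For the spectrum $V$ of (ii), $b=m-a$ witnesses \eqref{eq:AE}, while \eqref{eq:EA} requires $b \geqslant m-1$. So \eqref{eq:EA} fails for $V$ and holds for $V \cup \{m-1\}$.
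\end{proof}

\end{document}
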